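\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{On odd covers of complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The odd cover number $b_r(n)$ is the least number of complete $r$-partite $r$-graphs which cover every $r$-subset of an $n$-set an odd number of times. Its value is known for $r=2$ and $r=3$, but its leading term was not known for any larger $r$. We prove that $b_r(n)=(1+o(1))\binom nk/\binom{2k}k$ for every fixed $r$, where $k=\lfloor r/2\rfloor$. This improves the upper bound of Leader and Tan by a factor exponential in $r$. It also shows that odd covers need asymptotically at most half as many pieces as partitions do, which answers a question of Buchanan et al.\ in every uniformity. For even $r$, the same formula holds for covers modulo any integer. It also gives the number of products of linear forms needed to write the elementary symmetric polynomial of degree $r$, over $\C$ or over any field of positive characteristic.
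\end{abstract}

\maketitle

\section{Introduction}

Graham and Pollak~\cite{GP} proved that the edges of $K_n$ cannot be partitioned into fewer than $n-1$ bicliques. Their problem extends to $K_n^{(r)}$, the hypergraph of all $r$-subsets of an $n$-set. A \emph{complete $r$-partite $r$-graph} has $r$ pairwise disjoint parts, and its edges are the $r$-sets meeting every part. Let $f_r(n)$ be the least number of these which partition the edges of $K_n^{(r)}$. Bounds on $f_r(n)$ can be found in~\cite{Alon,LMT,Babu}.

An \emph{odd cover} of $K_n^{(r)}$ is a family of complete $r$-partite $r$-graphs in which every $r$-set appears an odd number of times. Following Leader and Tan~\cite{LT}, we write $b_r(n)$ for the least size of such a family. The problem of finding $b_2(n)$ is due to Babai and Frankl~\cite{BF}. After the work in~\cite{RSV,B1,B2,LT}, Huang, Yang and Chen~\cite{HYC} completed the determination of both $b_2(n)$ and $b_3(n)$. Each is $n/2+O(1)$, whereas $f_2(n)=n-1$ and $f_3(n)=n-2$.

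Much less is known in higher uniformity. Here and below, $r$ is fixed and $n\to\infty$.

\begin{thm}[\cite{Alon,LT}]\label{thm:known}
Let $r\ge2$ and $k=\lfloor r/2\rfloor$. Then
\[
f_r(n)\ge\frac{2+o(1)}{\binom{2k}k}\binom nk
\qquad\text{and}\qquad
b_{2k}(n)\le\frac{1+o(1)}{2^k}\binom nk .
\]
\end{thm}

Every partition is an odd cover, so $b_r(n)\le f_r(n)$. Buchanan, Clifton, Culver, Nie, O'Neill, Rombach and Yin~\cite{B1} asked whether the strict inequality known for graphs persists for hypergraphs.

\begin{ques}[\cite{B1,LT}]\label{q:main}
Is $b_r(n)<f_r(n)$ for every $r\ge 3$ and all sufficiently large $n$?
\end{ques}

Leader and Tan proved this for $r=3$ and $r=4$ and left the remaining cases open. The identity $b_{2k+1}(n+1)=b_{2k}(n)$, stated in~\cite{HYC}, adds the case $r=5$. From $r=6$ on, the upper bound in Theorem~\ref{thm:known} is larger than the lower bound, and the ratio grows exponentially.

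In Theorem~\ref{thm:main}, we find the leading term of the odd cover number in every uniformity:
\begin{equation}\label{eq:main}
b_r(n)=\frac{1+o(1)}{\binom{2k}k}\binom nk,\qquad k=\lfloor r/2\rfloor .
\end{equation}
For example, $b_4(n)\sim n^2/12$, where the previous upper bound was $(1+o(1))n^2/8$. Since \eqref{eq:main} is half of Alon's lower bound for $f_r(n)$, Question~\ref{q:main} has a positive answer (Corollary~\ref{cor:half}).

The proof also applies to two problems whose quadratic cases were studied by Radhakrishnan, Sen and Vishwanathan~\cite{RSV}. For an integer $p\ge2$, let $b_{r,p}(n)$ be the least number of complete $r$-partite $r$-graphs, with repetition allowed, which cover each edge of $K_n^{(r)}$ a number of times congruent to $1$ modulo $p$. For a field $\F$, let $c_{\F}(n,r)$ be the least number of products of homogeneous linear forms whose sum is the elementary symmetric polynomial of degree $r$ in $n$ variables. This is the top fan-in of a homogeneous depth-three circuit. In Theorem~\ref{thm:even}, we show that $b_{2k,p}(n)$ obeys formula~\eqref{eq:main}, and so does $c_\F(n,2k)$ when $\F$ is $\C$ or has positive characteristic. Thus the partial derivative bound of Nisan and Wigderson~\cite{NW} is asymptotically exact for these polynomials.

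Our starting point is the paper of Buchanan, Clifton, Culver, Frankl, Nie, Ozeki, Rombach and Yin~\cite{B2}. They show that two disjoint copies of a graph can share the bicliques of one odd cover, with the edges between the copies cancelling~\cite[Theorem~7]{B2}. They also study \emph{perfect} odd covers, which are those attaining the rank bound. In a perfect odd cover of an even clique, all partite sets have odd size, and partite sets of different bicliques have odd intersection~\cite[Theorem~17]{B2}. In other words, the partite sets form a symplectic basis once a common new point is added to them. We use tensor powers of such a basis to let many disjoint hypergraphs share one cover.

Two other ideas are borrowed. The reduction to products of cliques is in the spirit of Leader, Mili\'cevi\'c and Tan~\cite{LMT}. The device of superimposing several products, and then removing the unwanted terms at lower cost, is modelled on Pan's trilinear aggregation for matrix multiplication~\cite{Pan}.

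We now fix notation. Each vertex $u$ has a variable $x_u$, and $e_r(U)$ is the elementary symmetric polynomial of degree $r$ in the variables of a set $U$. The \emph{support} of a linear form is the set of variables with nonzero coefficient. Throughout, $R$ is either $\Z/p\Z$ or $\C$. The \emph{admissible} scalars are $0$ and $1$ in the first case, and all scalars in the second. A linear form is admissible if its coefficients are. A \emph{box} is a product of admissible linear forms with pairwise disjoint supports; we allow it to be zero. For a homogeneous multilinear polynomial $F$ over $R$, let $\cost(F)$ be the least number of boxes with sum $F$.

Over $\Z/p\Z$, a box of degree $r$ is exactly the sum of the edge monomials of a complete $r$-partite $r$-graph. Hence $b_{r,p}(n)=\cost(e_r([n]))$. Put $\kappa=p-1$ if $R=\Z/p\Z$, and $\kappa=1$ if $R=\C$. Every linear form is a sum of $\kappa$ admissible forms whose supports lie in its own. Note also that setting a variable to zero does not increase cost.

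Section~\ref{sec:rank} contains the lower bound and the facts that we need about graphs. In Section~\ref{sec:disjoint}, we cover a disjoint union of products of cliques at asymptotically optimal cost. In Section~\ref{sec:complete}, we apply this to complete hypergraphs, first of even and then of odd uniformity.

\section{Ranks and hyperbolic systems}\label{sec:rank}

The lower bound is the standard argument of~\cite{Alon,NW}. We give a version valid in every characteristic.

\begin{prop}\label{prop:lower}
For every field $\F$,
\[
\binom{2k}k\,c_\F(n,2k)\ge\binom nk-\sum_{j<k}\binom nj .
\]
The same inequality holds with $b_{2k,p}(n)$ in place of $c_\F(n,2k)$.
\end{prop}

\begin{proof}
For a $k$-set $S\subseteq[n]$, let $\partial_S$ be the product of the operators $\partial/\partial x_u$ with $u\in S$. For a form $F$ of degree $2k$, let $D(F)$ be the matrix indexed by $k$-sets whose $(S,S')$ entry is the scalar $\partial_S\partial_{S'}F$. The map $D$ is linear. If $F=\ell_1\cdots\ell_{2k}$ is a product of linear forms, then the product rule gives
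\[
\partial_S\partial_{S'}F=\sum_{A\subseteq[2k],\,|A|=k}
\partial_S\Big(\prod_{a\in A}\ell_a\Big)\,\partial_{S'}\Big(\prod_{a\notin A}\ell_a\Big),
\]
so $D(F)$ has rank at most $\binom{2k}k$.

The $(S,S')$ entry of $D(e_{2k}([n]))$ is $1$ if $S\cap S'=\varnothing$ and $0$ otherwise. It therefore equals $\sum_{U\subseteq S\cap S'}(-1)^{|U|}$. The sets $U$ of size $k$ together contribute $(-1)^k$ times the identity matrix, and each smaller $U$ contributes a matrix of rank at most one. This proves the first claim. For the second, reduce modulo a prime divisor of $p$.
\end{proof}

A \emph{hyperbolic system of order $h$} consists of a set $W$ of size $2h$ with a fixed-point-free involution $w\mapsto\bar w$, a finite set $\Omega$, and functions $\phi_w\colon\Omega\to R$ with admissible values, such that
\begin{equation}\label{eq:hyp}
\sum_{\omega\in\Omega}\phi_w(\omega)\phi_{w'}(\omega)=
\begin{cases}-1&\text{if }w'=\bar w,\\ 0&\text{otherwise.}\end{cases}
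\end{equation}
Its \emph{length} is $|\Omega|$. For $p=2$, the results of~\cite{B2} quoted in the introduction say that a perfect odd cover of $K_{2h}$ yields a hyperbolic system of order $h$ and length $2h+1$. To handle every modulus, we use the projective plane construction of~\cite{RSV}.

\begin{prop}\label{prop:graphs}
The following hold over $R$.
\begin{enumerate}[{\it (i)}]
\item As $g\to\infty$, we have $\cost(e_2([g]))\le(1/2+o(1))g$.
\item For arbitrarily large $h$, there is a hyperbolic system of order $h$ and length at most $2h+\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $R=\Z/p\Z$. By Dirichlet's theorem, there are arbitrarily large primes $q\equiv-1\pmod{2p}$. Let $Q$ be the group of nonzero squares in $\F_q$, so that $q\equiv|Q|\equiv-1\pmod p$. Let $W$ be the set of orbits of $Q$ acting by scalar multiplication on $\F_q^3\setminus\{0\}$. Then $|W|=2h$ with $h=q^2+q+1$. Multiplication by a nonsquare defines the involution $w\mapsto\bar w$. Put
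\[
X_w=\{y\in W: w\cdot y\in Q\}.
\]
Then $X_w\cap X_{\bar w}=\varnothing$ and $|X_w|=q^2$. If $w'\notin\{w,\bar w\}$, then representatives of $w$ and $w'$ are linearly independent, so $|X_w\cap X_{w'}|=q|Q|^2/|Q|=q|Q|$. Consequently,
\begin{equation}\label{eq:int}
|X_w\cap X_{w'}|\equiv1\pmod p\qquad\text{whenever }w'\ne\bar w .
\end{equation}
Add the same $p-1$ new points to $W$ and to every $X_w$. The indicator functions of the enlarged sets satisfy~\eqref{eq:hyp}, which proves \emph{(ii)}.

Next take one biclique $(X_w,X_{\bar w})$ for each of the $h$ pairs $\{w,\bar w\}$. An edge $yy'$ on $W$ is covered once for every $w$ with $y\in X_w$ and $y'\in X_{\bar w}$, that is, for every $w\in X_y\cap X_{\overline{y'}}$. By~\eqref{eq:int}, this shows that $\cost(e_2(W))\le h$. If $U$ and $U'$ are disjoint and $|U'|=2h-1$, then
\[
e_2(U\cup U')=e_2(U)+\big(e_2(U')+e_1(U)e_1(U')\big).
\]
The bracket arises from $e_2(W)$ by substituting $e_1(U)$ for one variable, so it has cost at most $h$. By induction, $\cost(e_2([g]))\le h\lceil g/(2h-1)\rceil$. Since $h$ can be arbitrarily large, \emph{(i)} follows.

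Now let $R=\C$. For \emph{(i)}, we put coefficients into the construction of~\cite[Theorem~7]{B2}. In the variables $y_1,\dots,y_h,z_1,\dots,z_h$, we have
\[
\sum_{s=1}^h(y_s+\mathrm{i}z_s)\Big(\sum_{t>s}y_t-\mathrm{i}\sum_{t<s}z_t\Big)
=\sum_{s<t}y_sy_t+\sum_{s<t}z_sz_t .
\]
Adding the box $(\sum y_s)(\sum z_s)$ gives $\cost(e_2([2h]))\le h+1$. For \emph{(ii)}, split a set of size $2h$ into pairs. On each pair, take the functions $(1,\mathrm{i})$ and $(-1/2,\mathrm{i}/2)$, extended by zero.
\end{proof}

\section{Disjoint unions}\label{sec:disjoint}

Fix $k\ge2$. If $G_1,\dots,G_k$ are disjoint sets of size $g$, then multiplying out the covers from Proposition~\ref{prop:graphs} covers $e_2(G_1)\cdots e_2(G_k)$ with about $g^k/2^k$ boxes. This is the source of the constant $2^{-k}$ in Theorem~\ref{thm:known}. In this section, we show that the cost per product falls to about $g^k/\binom{2k}k$ when many products on disjoint vertex sets are covered together.

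\subsection{Schemes}

A \emph{pairing} is a partition of $[2k]$ into $k$ pairs. A \emph{transversal} of a pairing is a set containing exactly one element of each pair. The complement $A^c=[2k]\setminus A$ of a transversal $A$ is again a transversal.

A \emph{scheme} of \emph{size} $\nu$ and \emph{length} $\sigma$ consists of pairings $M_1,\dots,M_\nu$, not necessarily distinct, a set $\Gamma$ of size $\sigma$, and functions $\psi_{v,a}\colon\Gamma\to R$ with admissible values, for $v\in[\nu]$ and $a\in[2k]$. We require that
\begin{equation}\label{eq:scheme}
\sum_{\gamma\in\Gamma}\ \prod_{a\in A}\psi_{v,a}(\gamma)\prod_{a\in A^c}\psi_{v',a}(\gamma)=
\begin{cases}1&\text{if }v=v',\\0&\text{if }v\ne v',\end{cases}
\end{equation}
whenever $A$ is a transversal of both $M_v$ and $M_{v'}$.

For example, let $k=2$ and $R=\C$. Give the pairings $12|34$, $13|24$, $14|23$ the sign vectors $(+,+,+,+)$, $(+,+,-,-)$, $(+,-,-,+)$, respectively. On a two-point set $\Gamma$, let $\psi_{v,a}=2^{-1/4}(1,\pm1)$, using the $a$th sign of the $v$th vector. This is a scheme of size $3$ and length $2$.

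To build schemes in general, we use Pippenger's form of the Frankl--R\"odl theorem.

\begin{thm}[\cite{FR,PS}]\label{thm:nibble}
For every integer $s\ge2$ and every $\delta>0$, there is $\eta>0$ with the following property. If an $s$-uniform hypergraph is $D$-regular with $D\ge1$, and any two vertices lie in at most $\eta D$ common edges, then it has a matching which covers all but at most a fraction $\delta$ of the vertices.
\end{thm}

The theorem is often stated for large degree and large order. The first condition is forced by $\eta D\ge1$, and the second can be met by taking disjoint copies.

\begin{prop}\label{prop:scheme}
For every $\eps>0$, there is a scheme whose size $\nu$ and length $\sigma$ satisfy
\[
\frac\sigma\nu\le(1+\eps)\frac{2^k}{\binom{2k}k}.
\]
\end{prop}

\begin{proof}
Let $0<\delta<1$, and take $\eta$ from Theorem~\ref{thm:nibble} with $s=2^{k-1}$. Choose an even positive integer $T$ with $(1-1/k)^T\le\eta$. Then take a hyperbolic system $(\phi_w)_{w\in W}$ on $\Omega$, of order $h$ and length at most $2h+\kappa$. The involution acts on words over $W$ letter by letter.

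A \emph{cell} is a pair $(A,\xi)$, where $A$ is a $k$-subset of $[2k]$ and $\xi\in W^T$. Its \emph{opposite} is $(A^c,\bar\xi)$. A \emph{pattern} consists of
\begin{itemize}
\item a pairing $M$,
\item a partition of $[T]$ into possibly empty sets $B_P$, indexed by $P\in M$, and
\item for each $P=\{a,b\}\in M$, two words $\xi_a,\xi_b\in W^{B_P}$ with $\xi_b=\overline{\xi_a}$.
\end{itemize}
For a transversal $A$ of $M$, the words $\xi_a$ with $a\in A$ combine into one word $\xi_A\in W^T$. We call the $2^k$ cells $(A,\xi_A)$ the cells of the pattern. They form $2^{k-1}$ opposite pairs, because $\xi_{A^c}=\overline{\xi_A}$. They also determine the pattern. Indeed, the transversals determine $M$, the set $B_P$ consists of the positions where $\xi_A$ and $\xi_{A\triangle P}$ differ, and each $\xi_a$ is a restriction of some $\xi_A$.

Consider the $2^{k-1}$-uniform hypergraph whose vertices are the pairs of opposite cells and whose edges are the patterns. To specify a pattern containing a given cell $(A,\xi)$, we choose one of the $k!$ pairings with transversal $A$ and one of the $k^T$ partitions. The words are then forced. So the hypergraph is regular of degree $D=k!\,k^T$.

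Suppose that the pattern also contains a given cell $(A',\xi')$, neither equal nor opposite to $(A,\xi)$. A pattern has only one cell for each transversal, so $A'\notin\{A,A^c\}$. Hence $A\triangle A'$ is the union of some, but not all, of the pairs of $M$. A position $j\in[T]$ must be assigned to one of these pairs if $\xi(j)\ne\xi'(j)$, and to one of the others if $\xi(j)=\xi'(j)$. Once $M$ is chosen, there are thus at most $k-1$ options for each $j$. It follows that every codegree is at most $k!\,(k-1)^T\le\eta D$.

By Theorem~\ref{thm:nibble}, there are $\nu$ patterns, no two of which share a cell, with
\[
\nu\ge(1-\delta)\binom{2k}k\frac{(2h)^T}{2^k}.
\]
Denote the data of the $v$th pattern by $M_v$, $B^v_P$ and $\xi^v_a$. Put $\Gamma=\Omega^T$. For $a\in P\in M_v$, define
\[
\psi_{v,a}(\omega_1,\dots,\omega_T)=\prod_{j\in B^v_P}\phi_{\xi^v_a(j)}(\omega_j).
\]
These functions have admissible values. If $A$ is a transversal of both $M_v$ and $M_{v'}$, then the left side of~\eqref{eq:scheme} equals
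\[
\prod_{j=1}^T\ \sum_{\omega\in\Omega}\phi_{\xi^v_A(j)}(\omega)\,\phi_{\xi^{v'}_{A^c}(j)}(\omega).
\]
By~\eqref{eq:hyp}, this is $(-1)^T=1$ if $\xi^v_A=\xi^{v'}_A$, and $0$ otherwise. Since distinct patterns in our family share no cell, the first case occurs exactly when $v=v'$. We therefore have a scheme, and
\[
\frac\sigma\nu\le\frac{(1+\kappa/(2h))^T}{1-\delta}\cdot\frac{2^k}{\binom{2k}k}.
\]
As $T$ does not depend on $h$, we finish by taking $\delta$ small and then $h$ large.
\end{proof}

\subsection{Sharing boxes}

We now use a scheme to superimpose the covers of $\nu$ products. Condition~\eqref{eq:scheme} cancels only a few special types of cross terms. We index the covers in such a way that all other types are cheap to remove.

\begin{thm}\label{thm:share}
Suppose that there is a scheme of size $\nu$ and length $\sigma$, with pairings $M_1,\dots,M_\nu$. Let $m$ be a positive integer, and put $t=k^{\nu-1}$ and $L=m^t$. For $v\in[\nu]$ and $P\in M_v$, let $Q_{v,P}$ be a multilinear quadratic form of cost at most $L$. Assume that these $k\nu$ forms use pairwise disjoint sets of variables. Then
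\[
\cost\Big(\sum_{v=1}^\nu\prod_{P\in M_v}Q_{v,P}\Big)\le\Big(\sigma+\frac{\kappa\nu^{2k}}m\Big)L^k .
\]
\end{thm}

\begin{proof}
Let $J=M_1\times\dots\times M_\nu$, so an element $j\in J$ selects one pair $j_v$ from each pairing. Put $J_{v,P}=\{j\in J:j_v=P\}$. For each $v$, the sets $J_{v,P}$ partition $J$ into $k$ sets of size $t$. In particular, $m^{|J|}=L^k$.

For $P=\{a,b\}\in M_v$, write $Q_{v,P}$ as a sum of exactly $L$ boxes in its own variables, adding zero boxes if necessary. Index these by $[m]^{J_{v,P}}$:
\[
Q_{v,P}=\sum_{y\in[m]^{J_{v,P}}}\ell_{v,a}(y)\,\ell_{v,b}(y).
\]
For $z\in[m]^J$, let $\ell_{v,a}(z)$ mean $\ell_{v,a}(y)$, where $y$ is the restriction of $z$ to $J_{v,P}$. Thus $\ell_{v,a}(z)$ can depend on the coordinate $z_j$ only if $a\in j_v$. For each fixed $z$, the $2k\nu$ forms $\ell_{v,a}(z)$ are admissible and have pairwise disjoint supports. Hence
\[
\prod_{a=1}^{2k}\Big(\sum_{v=1}^\nu\psi_{v,a}(\gamma)\,\ell_{v,a}(z)\Big)
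\]
is a box for every $\gamma\in\Gamma$ and $z\in[m]^J$. Let $F$ be the sum of these $\sigma L^k$ boxes. Expanding the products gives $F=\sum_\tau c(\tau)Y(\tau)$, where $\tau$ runs over all maps $[2k]\to[\nu]$ and
\[
c(\tau)=\sum_{\gamma\in\Gamma}\prod_{a=1}^{2k}\psi_{\tau(a),a}(\gamma),
\qquad
Y(\tau)=\sum_{z\in[m]^J}\prod_{a=1}^{2k}\ell_{\tau(a),a}(z).
\]

Fix $\tau$, and put $\mu(v,P)=|P\cap\tau^{-1}(v)|$ for $P\in M_v$. These numbers sum to $2k$. Choose $j\in J$ so that $j_v$ minimizes $\mu(v,\cdot)$ for every $v$. Let $d$ be the number of $a\in[2k]$ with $a\in j_{\tau(a)}$. Only these $d$ factors in the product defining $Y(\tau)$ can depend on $z_j$. We have
\[
d=\sum_{v=1}^\nu\min_{P\in M_v}\mu(v,P)\le\frac1k\sum_{v=1}^\nu\sum_{P\in M_v}\mu(v,P)=2 .
\]
If $d=2$, then each function $\mu(v,\cdot)$ is constant, and the constants sum to $2$. So $\tau$ falls into one of the following three cases.

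\begin{enumerate}[(I)]
\item \emph{The map $\tau$ is constant, with value $v$.} Then $c(\tau)=1$ by~\eqref{eq:scheme}. Since the sets $J_{v,P}$ partition $J$, the sum over $z$ factors, and $Y(\tau)=\prod_{P\in M_v}Q_{v,P}$.

\item \emph{For some $v\ne v'$, the map $\tau$ equals $v$ on a transversal $A$ of $M_v$ and equals $v'$ on $A^c$, which is a transversal of $M_{v'}$.} Then $c(\tau)=0$ by~\eqref{eq:scheme}.

\item \emph{We have $d\le1$.} Choose $a_0\in[2k]$ so that no factor with $a\ne a_0$ depends on $z_j$. Fix all coordinates of $z$ except $z_j$. The corresponding terms of $-c(\tau)Y(\tau)$ sum to
\[
\Big(-c(\tau)\sum_{z_j=1}^m\ell_{\tau(a_0),a_0}(z)\Big)\prod_{a\ne a_0}\ell_{\tau(a),a}(z).
\]
Every summand in the first factor has support disjoint from those of the other factors, and so the first factor does too. Writing it as a sum of $\kappa$ admissible forms expresses the display as a sum of $\kappa$ boxes. Therefore $-c(\tau)Y(\tau)$ has cost at most $\kappa m^{|J|-1}=\kappa L^k/m$.
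\end{enumerate}

The required polynomial is obtained from $F$ by adding $-c(\tau)Y(\tau)$ for every $\tau$ in Case~(III). There are at most $\nu^{2k}$ such maps, and the bound follows.
\end{proof}

\begin{cor}\label{cor:products}
For every $\eps>0$, there is a positive integer $\nu$ such that the following holds for arbitrarily large $g$. If $G_{v,i}$, for $v\in[\nu]$ and $i\in[k]$, are pairwise disjoint sets of size $g$, then
\[
\cost\Big(\sum_{v=1}^\nu\prod_{i=1}^ke_2(G_{v,i})\Big)\le(1+\eps)\frac{\nu g^k}{\binom{2k}k}.
\]
\end{cor}

\begin{proof}
Choose $\delta>0$ with $(1+\delta)^{k+1}<1+\eps$. By Proposition~\ref{prop:scheme}, we may fix a scheme with $\sigma\le(1+\delta)2^k\nu/\binom{2k}k$. Let $L=m^t$ be as in Theorem~\ref{thm:share}, and put $g=\lfloor2L/(1+\delta)\rfloor$. For large $m$, Proposition~\ref{prop:graphs}\emph{(i)} gives $\cost(e_2(G_{v,i}))\le L$. Apply Theorem~\ref{thm:share}, matching the $k$ sets $G_{v,i}$ with the pairs of $M_v$ in any order. As $m\to\infty$, the cost is at most
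\[
(\sigma+o(1))L^k\le\big((1+\delta)^{k+1}+o(1)\big)\frac{\nu g^k}{\binom{2k}k}.\qedhere
\]
\end{proof}

\section{Complete hypergraphs}\label{sec:complete}

We first treat even uniformity, where the argument works over every choice of $R$. We then pass to odd uniformity by a step which is special to the modulus $2$.

\subsection{Even uniformity}

Let $n=Ng$, and split $[n]$ into consecutive intervals $G_1,\dots,G_N$ of length $g$. Call a $2k$-set \emph{paired} if it meets $k$ of these intervals in two vertices each. Most $2k$-sets are not paired, but those which are not can be covered cheaply.

\begin{prop}\label{prop:unpaired}
The $2k$-subsets of $[n]$ which are not paired can be partitioned into at most $k(g+N)n^{k-1}$ complete $2k$-partite $2k$-graphs.
\end{prop}

\begin{proof}
Write such a set as $u_1<\dots<u_{2k}$, and put $u_0=0$.

First consider the sets in which $u_{2i}$ and $u_{2i+2}$ share an interval for some $i\in[k-1]$. No set with this property is paired. Classify them by the sequence $(u_2,u_4,\dots,u_{2k})$, for which there are at most $kgn^{k-1}$ choices. Each class is complete $2k$-partite, since $u_{2j-1}$ ranges freely over the vertices strictly between $u_{2j-2}$ and $u_{2j}$.

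In every remaining set, $u_2,u_4,\dots,u_{2k}$ lie in distinct intervals. As the set is not paired, there is a largest $i$ for which $u_{2i-1}$ lies in an earlier interval than $u_{2i}$. Classify these sets by $i$, the interval $G$ containing $u_{2i}$, and the vertices $u_{2j}$ with $j\ne i$. There are at most $kNn^{k-1}$ classes. The members of a nonempty class are obtained by making the following choices independently:
\begin{itemize}
\item for $j<i$, the vertex $u_{2j-1}$ lies strictly between $u_{2j-2}$ and $u_{2j}$;
\item the vertex $u_{2i-1}$ lies strictly between $u_{2i-2}$ and $\min G$;
\item the vertex $u_{2i}$ lies in $G$;
\item for $j>i$, the vertex $u_{2j-1}$ precedes $u_{2j}$ and lies in the same interval.
\end{itemize}
These ranges and the fixed vertices are pairwise disjoint, so the class is complete $2k$-partite.
\end{proof}

\begin{thm}\label{thm:even}
Fix integers $k,p\ge2$, and let $\F$ be $\C$ or a field of positive characteristic. Then $b_{2k,p}(n)$ and $c_\F(n,2k)$ are both equal to
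\[
\frac{1+o(1)}{\binom{2k}k}\binom nk .
\]
\end{thm}

\begin{proof}
The lower bounds are given by Proposition~\ref{prop:lower}. An identity over $\Z/p\Z$ with $p$ prime holds in every field of characteristic $p$. So it is enough to prove the upper bound for $\cost(e_{2k}([n]))$ over $R$.

Let $\eps>0$, and fix $\nu$ and $g\ge1/\eps$ as in Corollary~\ref{cor:products}. Adding fewer than $g$ vertices changes $\binom nk$ by $O(n^{k-1})$, so we may assume that $n=Ng$. The sum of the monomials of the paired sets is
\[
\sum_{I\subseteq[N],\,|I|=k}\ \prod_{i\in I}e_2(G_i).
\]
From the $k$-subsets of $[N]$, remove batches of $\nu$ pairwise disjoint sets for as long as possible. Corollary~\ref{cor:products} applies to each batch. The removed terms therefore have total cost at most
\[
(1+\eps)\frac{g^k\binom Nk}{\binom{2k}k}\le(1+\eps)\frac{\binom nk}{\binom{2k}k}.
\]
Among the sets $I$ which remain, a maximal pairwise disjoint family has fewer than $\nu$ members, and every remaining set meets its union. Hence at most $k\nu N^{k-1}$ sets remain. Each contributes at most $g^{2k}$ monomials, which we use as individual boxes.

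Finally, Proposition~\ref{prop:unpaired} covers the sets which are not paired, and $kNn^{k-1}\le k\eps n^k$. Altogether,
\[
\cost(e_{2k}([n]))\le(1+\eps)\frac{\binom nk}{\binom{2k}k}+k\eps n^k+O(n^{k-1}),
\]
where the implied constant depends only on $k$, $\nu$ and $g$. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

Some restriction on the field is needed. Over $\mathbb{R}$, the matrix $D(\ell_1\cdots\ell_{2k})$ from Proposition~\ref{prop:lower} has at most $\frac12\binom{2k}k$ eigenvalues of each sign, as one sees by grouping the terms for $A$ and $A^c$. All but $O(n^{k-1})$ eigenvalues of $D(e_{2k}([n]))$ have the same sign, so the lower bound doubles.

\subsection{Odd uniformity}

The next identity is stated by Huang, Yang and Chen~\cite{HYC}, who write out the case $k=1$. Their argument extends directly. The inequality obtained by taking a link appears in~\cite{LT}.

\begin{prop}[\cite{HYC}]\label{prop:link}
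For $k\ge1$ and $n\ge2k$, we have $b_{2k+1}(n+1)=b_{2k}(n)$.
\end{prop}

\begin{proof}
Put $w=n+1$. Given an odd cover of $K_{n+1}^{(2k+1)}$, keep the members which use $w$, and delete from each the part containing $w$. The result is an odd cover of $K_n^{(2k)}$.

Conversely, take an odd cover of $K_n^{(2k)}$. Extend each member $H$ to $H^+$ by adding one more part, consisting of all vertices of $[n+1]$ not used by $H$. A set $S\cup\{w\}$ is an edge of $H^+$ exactly when $S$ is an edge of $H$, so the sets containing $w$ are covered an odd number of times.

Now let $S\subseteq[n]$ have size $2k+1$. The number of edges of $H$ inside $S$ is $1$ if $S$ is an edge of $H^+$, and it is $0$ or $2$ otherwise. Sum this over all $H$. Each of the $2k+1$ subsets of $S$ of size $2k$ is counted an odd number of times, so the total is odd. Thus $S$ is an edge of an odd number of the $H^+$.
\end{proof}

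\begin{thm}\label{thm:main}
For every fixed $r\ge2$, with $k=\lfloor r/2\rfloor$,
\[
b_r(n)=\frac{1+o(1)}{\binom{2k}k}\binom nk .
\]
\end{thm}

\begin{proof}
The case $r=2$ is known, and it also follows from Propositions~\ref{prop:lower} and~\ref{prop:graphs}. For even $r\ge4$, apply Theorem~\ref{thm:even} with $p=2$. For odd $r$, Proposition~\ref{prop:link} gives $b_r(n)=b_{2k}(n-1)$.
\end{proof}

Comparing this with Alon's bound in Theorem~\ref{thm:known} settles Question~\ref{q:main}.

\begin{cor}\label{cor:half}
For every fixed $r\ge2$, we have $b_r(n)\le(1/2+o(1))f_r(n)$. In particular, $b_r(n)<f_r(n)$ for all sufficiently large $n$.
\end{cor}

The proof of Proposition~\ref{prop:link} discards a multiple of $2$, and we have no replacement for this step when $p>2$.

\begin{ques}
For $p>2$, what is the leading term of $b_{2k+1,p}(n)$? Does it agree with that of $b_{2k,p}(n)$?
\end{ques}

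For graphs, the odd cover number of a clique is within an additive constant of the rank bound. Our argument gives no comparable control of the error term.

\begin{ques}
Is $b_{2k}(n)=\binom nk/\binom{2k}k+O(n^{k-1})$ for every fixed $k$?
\end{ques}

\end{document}
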